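\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\ri}{{\rm i}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Classification of growth rates of Sobolev norms]{Classification of Growth Rates of Sobolev Norms for Perturbed Harmonic Oscillators}
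\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rates, monotone or oscillatory, of Sobolev norms for the $n$-dimensional quantum harmonic oscillator perturbed by a potential whose Hessian is bounded by a given non-increasing function of time. The criterion is necessary and sufficient, its constant is explicit, and every admissible rate is attained by a quadratic potential. In particular, a rate is produced by a time-decaying perturbation exactly when it is bounded below and comparable to a function whose logarithmic derivative tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of solutions to
\begin{equation}\label{eq}
\frac1\ri\partial_t u=\big(\CT+V(t,X)\big)u,\qquad t\geq t_0>0,\quad x\in\R^n,
\end{equation}
where $D=-\ri\nabla_x$, $X$ is multiplication by $x$, and $\CT=\frac12(|D|^2+|X|^2)$ is the quantum harmonic oscillator (QHO). The potential $V$ is real and smooth in $x$, normalized by $V(t,0)=0$. We always assume that $\nabla V(t,0)$ is continuous in $t$, and that $t\mapsto\partial_x^\alpha V(t,\cdot)\in L^\infty(\R^n)$ is continuous for $|\alpha|\geq2$.

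For $s>0$, the {\it Sobolev space} $\CH^s$ is the domain of $\CT^{\frac s2}$, with norm $\|u\|_s=\|(1+\CT)^{\frac s2}u\|_{L^2}$. Given a function $f:[t_0,\infty[\,\to\,]0,\infty[$, we consider the relation
\begin{equation}\label{rate}
\|u(t)\|_s\simeq f(t)^{\frac s2},\qquad \forall\ t\geq t_0,
\end{equation}
where the implicit constants do not depend on $t$. We say that {\it $V$ has rate $f$} if (\ref{rate}) holds for every $s>0$ and every solution with $u(t_0)\in\CH^s\setminus\{0\}$. Our aim is to decide which functions $f$ occur.

\subsection{Growth of Sobolev norms}

Unbounded orbits of the perturbed QHO are known in several settings.
\begin{itemize}
\item For quadratic polynomial perturbations that are reducible to constant coefficients, the growth is polynomial or exponential and is read from a normal form \cite{BGMR,LZZ21,LLZ}. Almost reducibility leads to oscillatory growth \cite{LZZ24}.
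\item Delort \cite{Del} and Maspero \cite{Mas} obtained $t^{\frac s2}$-growth with time-periodic pseudo-differential perturbations of order zero.
\item Faou--Rapha\"el \cite{FR} obtained logarithmic growth for $n=2$, with a potential that decays in space and in time.
\end{itemize}

The closest work is that of Liang--Zhao \cite{LZ}, who prescribe the rate for $n=1$. Let $\CM$ be the class of positive $C^2$ functions $f$ that increase to infinity while $f'/f$ decreases to $0$, both in the wide sense. By \cite[Theorem 1.3]{LZ}, each $f\in\CM$ is the rate of a potential $\frac12\phi_f(t)x^2$, and $\phi_f\to0$ under the further assumption $f''/f\to0$. If $tf'/f\leq\kappa<2$, then adding $a\sin(t)x$ with $a\neq0$ changes the rate to $t^2$. They also give a sufficient condition in terms of oscillatory integrals, and use it to realize the non-monotone rate $t^{\frac13}(1+\log(t)\sin^2\sqrt t)$ \cite[Theorems 4.1 and 1.5]{LZ}.

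We replace these sufficient conditions by necessary and sufficient ones. The classification holds in every dimension, is not restricted to quadratic potentials, and accounts exactly for the size of the perturbation.

\subsection{Classification of growth rates}

\subsubsection{Perturbations of prescribed size}

An {\it envelope} is a non-increasing function $\ve:[t_0,\infty[\,\to[0,\infty[$. Let $\CV(\ve)$ be the class of potentials such that, for some constants $C_1$, $C_\alpha$ and all $(t,x)$,
\begin{equation}\label{class}
\begin{gathered}
\|\nabla_x^2V(t,x)\|\leq\ve(t),\\
|\nabla V(t,0)|\leq C_1\ve(t),\qquad |\partial_x^\alpha V(t,x)|\leq C_\alpha\ve(t)\quad(|\alpha|\geq3).
\end{gathered}
\end{equation}
Matrices carry the operator norm throughout. Thus, for continuous $\phi$, the potential $\frac12\phi(t)|x|^2$ lies in $\CV(\ve)$ exactly when $|\phi|\leq\ve$.

The answer involves an exponent $\Lambda_n(\eta)$, $\eta\geq0$. For $n\geq2$, set
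$$\Lambda_n(\eta):=\frac\eta2\quad(\eta\leq2),\qquad\Lambda_n(\eta):=\sqrt{\eta-1}\quad(\eta\geq2).$$
For $n=1$, put $\mu(\eta):=\sqrt{\max(\eta-1,0)}$ and
\begin{equation}\label{G}
\begin{gathered}
G(\lambda,\eta):=\lim_{R\to\infty}\int_{-R}^R\frac{m-\lambda}{1+m^2-\eta\,\sgn(m-\lambda)}\,dm,\\
\Lambda_1(\eta):=\inf\{\lambda>\mu(\eta):G(\lambda,\eta)\leq0\}.
\end{gathered}
\end{equation}
The function $G$ is elementary (see Appendix \ref{app}), and
\begin{equation}\label{expansion}
\Lambda_1(\eta)=\frac\eta\pi+\frac1\pi\Big(\frac1{\pi^2}-\frac1{24}\Big)\eta^3+O(\eta^5),\qquad\eta\to0.
\end{equation}

\begin{thm}\label{thm-main}{\bf (Classification)}
Let $n\geq1$, let $\ve$ be any envelope and let $f$ be any positive function on $[t_0,\infty[$. The following are equivalent.
\begin{itemize}
\item[(a)] Relation (\ref{rate}) holds for some $V\in\CV(\ve)$, some $s>0$ and some solution of Eq. (\ref{eq}).
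\item[(b)] $\inf f>0$, and there is a constant $C$ such that
\begin{equation}\label{crit}
\Big|\log\frac{f(t)}{f(\tau)}\Big|\leq C+2\int_\tau^t\Lambda_n(\ve(\sigma))\,d\sigma,\qquad\forall\ t\geq\tau\geq t_0.
\end{equation}
\item[(c)] There is a $C^\infty$ family of real symmetric matrices $\Phi(t)$, with $\|\Phi(t)\|\leq\ve(t)$, such that $V=\frac12\la\Phi(t)x,x\ra$ has rate $f$.
\end{itemize}
\end{thm}

The necessity of (\ref{crit}) comes from the following bound on the propagator $\CU(t,\tau)$ of Eq. (\ref{eq}). By Theorem \ref{thm-main}, the bound is attained up to the constant $C$.

\begin{thm}\label{thm-bound}
For $V\in\CV(\ve)$ and $s>0$, there is a constant $C$ such that
$$\|\CU(t,\tau)\|_{\CH^s\to\CH^s}\leq C\exp\Big(s\Big|\int_\tau^t\Lambda_n(\ve(\sigma))\,d\sigma\Big|\Big),\qquad\forall\ t,\tau\geq t_0.$$
\end{thm}

\begin{remark}
If $\ve\in L^3$, one may replace $2\Lambda_n(\ve)$ in (\ref{crit}) by $\frac2\pi\ve$ for $n=1$, and by $\ve$ for $n\geq2$. For instance, under the envelope $c/t$, the rate $t^\alpha$ with $\alpha\geq0$ occurs if and only if $\alpha\leq2c/\pi$ when $n=1$, and if and only if $\alpha\leq c$ when $n\geq2$. If $n=1$, $\ve\to0$ and $\ve\notin L^3$, the positive cubic term in (\ref{expansion}) shows that this replacement is not allowed.
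\end{remark}

\subsubsection{Time-decaying perturbations}

We call $V$ {\it time-decaying} if $\nabla V(t,0)\to0$ and $\|\partial_x^\alpha V(t,\cdot)\|_{L^\infty}\to0$ for all $|\alpha|\geq2$, as $t\to\infty$. Let $C^\infty_0$ denote the smooth real functions on $[t_0,\infty[$ that tend to $0$ at infinity together with all their derivatives.

\begin{thm}\label{thm-decay}
For $n\geq1$ and a positive function $f$, the following are equivalent.
\begin{itemize}
\item[(a)] Relation (\ref{rate}) holds for some time-decaying $V$, some $s>0$ and some solution of Eq. (\ref{eq}).
\item[(b)] $\inf f>0$, and $f\simeq g$ for a positive $C^1$ function $g$ with $g'/g\to0$.
\item[(c)] There is $\phi\in C_0^\infty$ such that $V=\frac12\phi(t)|x|^2$ has rate $f$.
\end{itemize}
\end{thm}

Condition (b) holds for the oscillatory example of \cite{LZ}, and for every $f\in\CM$ with no assumption on $f''$. On the other hand, sub-exponential growth is not sufficient. There are increasing functions of arbitrarily slow growth for which $f(t+1)/f(t)$ is unbounded, and these violate (b).

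For the resonant linear term, the restriction $tf'/f\leq\kappa<2$ can be replaced by a necessary and sufficient one.

\begin{thm}\label{thm-forced}
Let $n=1$ and $V_{\phi,a}:=\frac12\phi(t)x^2+a\sin(t)x$.
\begin{enumerate}
\item If $f\in C^1$, $\inf f>0$ and $f'/f\to0$, there is $\phi\in C_0^\infty$ such that $V_{\phi,0}$ has rate $f$ and, for every $a\neq0$, $V_{\phi,a}$ has rate
$$f(t)\Big(1+\int_{t_0}^tf(\sigma)^{-\frac12}\,d\sigma\Big)^2.$$
\item Let $f\in\CM$. There is a bounded continuous $\phi$ such that $V_{\phi,0}$ has rate $f$ and $V_{\phi,a}$ has rate $t^2$ for every $a\neq0$, if and only if $f(t)=O(t^2)$. In that case one can take $\phi\in C_0^\infty$.
\end{enumerate}
\end{thm}

The potentials we construct are polynomials in $x$. We do not determine which rates remain possible when $V$ must also decay in space, as in \cite{FR}.

\medskip

Several ideas in the proofs come from earlier work. The passage from a classical quadratic system to all of its quantum solutions is taken from \cite{LLZ,LZ}. The constant $2/\pi$, and the sign-type coefficients attaining it, go back to Halvorsen \cite{Hal} and Atkinson--Everitt \cite{AE} in the study of embedded eigenvalues; see also \cite{Liu}. The functions $N_\eta$ below are explicit versions of Barabanov's extremal norms \cite{Bar}. The extremal perturbation for $n\geq2$ is the classical rotating saddle, which we treat by a Levinson-type diagonalization. Controllability of oscillators on the symplectic group is studied in \cite{GSKB,AKP}, and wave packet transforms are a standard tool for potentials of quadratic growth \cite{Tat}.

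The main new step is Proposition \ref{prop-reach}. It produces a prescribed dilation {\it exactly}, in the shortest possible time up to a bounded loss. This lets the norm decrease as fast as it can increase, and prevents errors from accumulating along an oscillatory rate.

Theorems \ref{thm-bound} and \ref{thm-main} are proved in Sections \ref{sec-bound} and \ref{sec-constr}. Section \ref{sec-decay} deduces Theorems \ref{thm-decay} and \ref{thm-forced} from one abstract construction.

\section{Preliminaries}

\subsection{Classical and quantum propagators}

If $V\in\CV(\ve)$, then $\CT+V$ and $[V,\CT]$ are bounded from $\CH^{k+2}$ to $\CH^k$ for all integers $k\geq0$, uniformly and continuously in $t$. By \cite[Theorem 1.2]{MR}, the propagator exists, is unitary on $L^2$, and is bounded on each $\CH^s$ locally uniformly in time. Solutions with Schwartz data are $C^1$ in time with values in the Schwartz space.

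Write $z=(q,p)\in\R^{2n}$ and $\J=\begin{pmatrix}0&\I\\-\I&0\end{pmatrix}$. For a bounded measurable family of real symmetric matrices $\Phi(t)$, let $W(t,\tau)\in\Sp(n,\R)$ be the propagator of
\begin{equation}\label{ode}
\dot q=p,\qquad\dot p=-(\I+\Phi(t))q.
\end{equation}
Recall that $\|W^{-1}\|=\|W\|\geq1$ for symplectic $W$. We call $\Phi$ {\it admissible} for $\ve$ if $\|\Phi(t)\|\leq\ve(t)$.

\begin{prop}[{\cite[Theorem 1.2]{LZ}}]\label{prop-corr}
Let $V=\frac12\la\Phi(t)x,x\ra+\la\ell(t),x\ra$ with $\Phi$ and $\ell$ bounded and continuous. Let $z_*$ be any solution of $\dot q=p$, $\dot p=-(\I+\Phi)q+\ell$. Then $V$ has rate $(\|W(t,t_0)\|+|z_*(t)|)^2$. If $\ell=0$, it has rate $\|W(t,t_0)\|^2$.
\end{prop}

\subsection{Extremal norms}

Let $\eta_n^*=2$ for $n\geq2$, and let $\eta_1^*\in\,]1,2[$ be the number given by Lemma \ref{lem-app}. In all dimensions, $\Lambda_n$ is locally bounded and $\Lambda_n(\eta)=\sqrt{\eta-1}$ for $\eta\geq\eta_n^*$. A compact interval $I$ is {\it regular} if it lies in $[0,\eta_n^*[$ or in $[\eta_n^*,\infty[$. On a regular interval, $\Lambda_n$ is Lipschitz and $\Lambda_n(\eta)\simeq\eta$.

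\begin{lemma}\label{lem-norm}
Let $I$ be regular. There are functions $N_\eta$ on $\R^{2n}$, $\eta\in I$, positively homogeneous of degree one, with the following properties.
\begin{itemize}
\item[(i)] Uniformly on $I$, $N_\eta$ is Lipschitz, $N_\eta(z)\simeq|z|$, and $|\log N_\eta-\log N_{\eta'}|\lesssim|\eta-\eta'|$.
\item[(ii)] For almost every $z$ and all $w\in\R^n$ with $|w|\leq\eta|q|$,
\begin{equation}\label{lyap}
p\cdot\nabla_qN_\eta-(q+w)\cdot\nabla_pN_\eta\leq\Lambda_n(\eta)N_\eta.
\end{equation}
\item[(iii)] If $n=1$ and $\eta<\eta_1^*$, equality holds in (\ref{lyap}) off the lines $q=0$ and $p=\Lambda_1(\eta)q$, for $w=-\eta\,\sgn(p/q-\Lambda_1(\eta))\,q$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\geq2$, take $N_\eta^2=|p|^2+\kappa|q|^2$ with $\kappa=\max(1,\eta-1)$. The derivative of $N_\eta^2$ along the vector field in (\ref{lyap}) is
$$2p\cdot((\kappa-1)q-w)\leq2(\kappa-1+\eta)|p||q|\leq\frac{\kappa-1+\eta}{\sqrt\kappa}N_\eta^2=2\Lambda_n(\eta)N_\eta^2.$$

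For $n=1$, put $\lambda=\Lambda_1(\eta)$. Fix $\chi\in C_c^\infty(]0,1[)$ with $\chi\geq0$ and $\int\chi=1$, and set
$$b_\eta(m):=\frac{m-\lambda}{1+m^2-\eta\,\sgn(m-\lambda)}-G(\lambda,\eta)\chi(m-\lambda),$$
$$\beta_\eta(m):=\int_{-\infty}^m\Big(b_\eta(y)-\frac y{1+y^2}\Big)dy,\qquad N_\eta(q,p):=|z|\,e^{\beta_\eta(p/q)}.$$
We use Lemma \ref{lem-app}. If $I\subset[0,\eta_1^*[$, then $G(\lambda,\eta)=0$ and the denominator in $b_\eta$ is $\simeq1+m^2$. If $I\subset[\eta_1^*,\infty[$, then $G(\lambda,\eta)\leq0$ is smooth in $\eta$, and the fraction equals $1/(m+\lambda)$ for $m>\lambda$. In both cases
$$|\beta_\eta'(m)|\lesssim(1+m^2)^{-1},\qquad\|b_\eta-b_{\eta'}\|_{L^1}\lesssim|\eta-\eta'|.$$
Moreover $\beta_\eta(\pm\infty)=0$ by the definition of $G$. Hence $\beta_\eta(p/q)$ is a Lipschitz function of the polar angle of $z$, and (i) follows.

Let $m=p/q$ and $w=\phi q$ with $|\phi|\leq\eta$. Since $\log N_\eta$ is the sum of $\log|q|$ and a primitive of $b_\eta$ evaluated at $m$, the left side of (\ref{lyap}) equals
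$$\big(m-b_\eta(m)(1+\phi+m^2)\big)N_\eta.$$
For $m>\lambda$ we have $b_\eta\geq\frac{m-\lambda}{1-\eta+m^2}>0$ and $1+\phi+m^2\geq1-\eta+m^2>0$. For $m<\lambda$ we have $b_\eta=\frac{m-\lambda}{1+\eta+m^2}<0$ and $1+\phi+m^2\leq1+\eta+m^2$. In both cases $b_\eta(m)(1+\phi+m^2)\geq m-\lambda$, with equality in the situation of (iii).
\end{proof}

\subsection{Step envelopes}\label{sec-step}

A {\it step envelope} on $[T,\infty[$ is an envelope that is constant on each $[T+k,T+k+1[$, $k=0,1,\dots$, and takes its values in a regular interval.

Any envelope $\ve$ is monotone, so there are $T\geq t_0$ and a regular $I$ with $\ve([T,\infty[)\subset I$. Keeping $I$ and increasing $T$, we can make the variation of $\ve$ on $[T,\infty[$ as small as we wish. On $[T+k,T+k+1[$, put $\ve^+=\ve(T+k)$ and $\ve^-=\ve(T+k+1)$. These are step envelopes with $\ve^-\leq\ve\leq\ve^+$ and $\int_T^\infty(\ve^+-\ve^-)\leq\ve(T)$. Therefore
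\begin{equation}\label{step}
\int_T^\infty|\Lambda_n(\ve^\pm)-\Lambda_n(\ve)|<\infty.
\end{equation}
For a step envelope $\ve$, we write $\Theta(t):=\int_T^t\Lambda_n(\ve(\sigma))\,d\sigma$.

\begin{lemma}\label{lem-cl}
For a step envelope, uniformly over admissible $\Phi$,
$$\|W(t,\tau)\|\lesssim e^{|\Theta(t)-\Theta(\tau)|},\qquad\forall\ t,\tau\geq T.$$
\end{lemma}

\begin{proof}
We may assume $t\geq\tau$. The flow preserves Lebesgue measure, so almost every trajectory $z(\cdot)$ meets the exceptional set of (\ref{lyap}) only for a null set of times. Along such a trajectory, $e^{-\Theta(t)}N_{\ve(t)}(z(t))$ is non-increasing on each step. By Lemma \ref{lem-norm}(i), the jumps of its logarithm have bounded sum. Thus $|z(t)|\lesssim e^{\Theta(t)-\Theta(\tau)}|z(\tau)|$, and this extends to all trajectories by continuity.
\end{proof}

\section{The upper bound -- Proof of Theorem \ref{thm-bound}}\label{sec-bound}

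By (\ref{step}) and the local boundedness of $\CU$, we may assume that $\ve$ is a step envelope and that $t,\tau\geq T$. After complex conjugation, which preserves the norms, the equation reads $\ri\partial_tu=(\CT+V)u$. By density, it suffices to consider Schwartz solutions with $\|u\|_{L^2}=1$. No constant below depends on $u$.

\subsection{Evolution in phase space}

Define
$$\psi_z(x):=\pi^{-\frac n4}e^{\ri p\cdot x-\frac12|x-q|^2},\qquad\CB u(z):=(2\pi)^{-\frac n2}\int u\,\overline{\psi_z}\,dx,\qquad\varrho:=|\CB u|^2.$$
We use the following standard facts (see \cite{Fol,BCG}), where $\la z\ra=(1+|z|^2)^{\frac12}$:
\begin{equation}\label{barg}
\int\varrho\,dz=1,\qquad u=(2\pi)^{-\frac n2}\int\CB u(z)\psi_z\,dz,\qquad\|u\|_s^2\simeq\int\la z\ra^{2s}\varrho\,dz.
\end{equation}
In addition, $e^{-\ri t\CT}\psi_z$ equals $\psi_{e^{t\J}z}$ up to a phase.

\begin{lemma}\label{lem-hus}
The density $\varrho$ satisfies
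$$\partial_t\varrho+p\cdot\nabla_q\varrho-(q+\nabla V(t,q))\cdot\nabla_p\varrho={\rm div}_p\,j,$$
where, for every $\sigma\in\R$,
\begin{equation}\label{jbound}
\int\la z\ra^\sigma|j|\,dz\leq C_\sigma\,\ve(t)\int\la z\ra^\sigma\varrho\,dz.
\end{equation}
\end{lemma}

\begin{proof}
By the last fact above, $\CT$ contributes $-p\cdot\nabla_q\varrho+q\cdot\nabla_p\varrho$ to $\partial_t\varrho$. Omitting $t$, the contribution of $V$ is
$$\frac{-\ri}{(2\pi)^n}\iint e^{-\ri p\cdot(x-y)}\psi_0(x-q)\psi_0(y-q)\big(V(x)-V(y)\big)u(x)\overline{u(y)}\,dx\,dy.$$
Write $V(x)-V(y)=(x-y)\cdot\int_0^1\nabla V(y+\vartheta(x-y))\,d\vartheta$, and note that $-\ri(x-y)e^{-\ri p\cdot(x-y)}=\nabla_pe^{-\ri p\cdot(x-y)}$. The contribution becomes ${\rm div}_p(\varrho\nabla V(q)+j)$, with
$$j(z)=\frac1{(2\pi)^n}\iint e^{-\ri p\cdot(x-y)}k_q(x-q,y-q)\,u(x)\overline{u(y)}\,dx\,dy,$$
$$k_q(x,y)=\psi_0(x)\psi_0(y)\int_0^1\big(\nabla V(q+y+\vartheta(x-y))-\nabla V(q)\big)\,d\vartheta.$$
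By (\ref{class}), each Schwartz seminorm of $k_q$ is $O(\ve(t))$, uniformly in $q$. Translating by $q$ and integrating by parts, we get, for every $M$,
$$\Big|\iint e^{-\ri p\cdot(x-y)}k_q(x-q,y-q)\psi_{z'}(x)\overline{\psi_{z''}(y)}\,dx\,dy\Big|\leq\frac{C_M\,\ve(t)}{\la z-z'\ra^M\la z-z''\ra^M}.$$
Inserting the inversion formula of (\ref{barg}) into $j$ gives
$$|j|\leq C_M\,\ve(t)\big(\la\cdot\ra^{-M}*|\CB u|\big)^2.$$
Since $\la z\ra^{\frac\sigma2}\lesssim\la z-z'\ra^{\frac{|\sigma|}2}\la z'\ra^{\frac\sigma2}$, Young's inequality yields (\ref{jbound}).
\end{proof}

\subsection{The energy estimate}

Set
$$w_\eta:=(1+N_\eta^2)^s,\qquad E(t):=\int w_{\ve(t)}\,\varrho\,dz.$$
Then $E\geq1$ and $E\simeq\|u\|_s^2$. The weight is locally Lipschitz, with $|\nabla w_\eta|\lesssim\la z\ra^{2s-1}$. On a step where $\ve=\eta$, Lemma \ref{lem-hus} and one integration by parts give
$$\dot E=\int\big(p\cdot\nabla_qw_\eta-(q+\nabla V(t,q))\cdot\nabla_pw_\eta\big)\varrho\,dz-\int j\cdot\nabla_pw_\eta\,dz.$$
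We have $|\nabla V(t,q)-\nabla V(t,0)|\leq\eta|q|$ and $|\nabla V(t,0)|\lesssim\eta$. Hence, by (\ref{lyap}) and (\ref{jbound}),
$$\dot E\leq2s\Lambda_n(\eta)E+C\eta\int\la z\ra^{2s-1}\varrho\,dz.$$
Let $\delta=\min(1,\frac1{2s})$. Then $\la z\ra^{2s-1}\lesssim w_\eta^{1-\delta}$, and by Jensen's inequality the last integral is $O(E^{1-\delta})$. As $\eta\lesssim\Lambda_n(\eta)$, there is a constant $C'>0$ with
$$\frac d{dt}(E^\delta+C')\leq2s\delta\,\Lambda_n(\eta)\,(E^\delta+C').$$
By Lemma \ref{lem-norm}(i), the jumps of $\log(E^\delta+C')$ between steps have bounded sum. Using $E\geq1$, we conclude that
$$E(t)\lesssim e^{2s(\Theta(t)-\Theta(\tau))}E(\tau),\qquad t\geq\tau.$$

This argument used only that $\ve$ has bounded variation and values in a regular interval. It therefore applies to $\sigma\mapsto\overline{u(t+\tau-\sigma)}$ on $[\tau,t]$, which solves the equation with time-reversed potential. This gives the same estimate with $E(t)$ and $E(\tau)$ exchanged. \qed

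\section{Prescribed growth rates -- Proof of Theorem \ref{thm-main}}\label{sec-constr}

\subsection{Exact control}

The linear term in the next lemma will only be needed in Section \ref{sec-decay}.

\begin{lemma}\label{lem-period}
There are $c_0>0$ and constants $C_j$ with the following property. For each $Y\in{\rm sl}(2,\R)$ with $\|Y\|\leq c_0$, there is $\phi_Y\in C_c^\infty(]0,2\pi[)$ such that $\|\phi_Y^{(j)}\|_{L^\infty}\leq C_j\|Y\|$ for all $j\geq0$ and, for every $a\in\R$, the flow of
$$\ddot q+(1+\phi_Y(t))q=a\sin t$$
from time $0$ to time $2\pi$ is $z\mapsto e^Yz-(\pi a,0)$, where $z=(q,\dot q)$.
\end{lemma}

\begin{proof}
By linearity, take $a=1$. For a coefficient $\phi$, write the flow as $z\mapsto M_\phi z+v_\phi$. When $\phi=0$, the solution with zero data is $q_0=\frac12(\sin t-t\cos t)$, so $M_0=\I$ and $v_0=(-\pi,0)$. By variation of constants, the derivatives of $M$ and $v$ at $0$ in the direction $\phi$ are
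$$\int_0^{2\pi}\phi\begin{pmatrix}\sin t\cos t&\sin^2t\\-\cos^2t&-\sin t\cos t\end{pmatrix}dt,\qquad\int_0^{2\pi}\phi\,q_0\begin{pmatrix}\sin t\\-\cos t\end{pmatrix}dt.$$
The five functions $\sin t\cos t$, $\sin^2t$, $\cos^2t$, $q_0\sin t$, $q_0\cos t$ are linearly independent on every interval. Call them $h_1,\dots,h_5$, fix a non-zero $\chi\geq0$ in $C_c^\infty(]0,2\pi[)$, and take $\phi=\chi\sum\xi_ih_i$. The Gram matrix $(\int\chi h_ih_k)$ is invertible. Hence $\xi\mapsto(M_\phi,v_\phi)\in{\rm SL}(2,\R)\times\R^2$ is a local diffeomorphism at $0$. Let $\phi_Y$ correspond to the preimage of $(e^Y,v_0)$.
\end{proof}

\begin{lemma}\label{lem-steer}
Let $\ve$ be an envelope and $\CK\subset\Sp(n,\R)$ a compact set. There is $L_0$ such that, whenever $\int_\tau^t\ve\geq L_0$ and $K\in\CK$, some admissible $\Phi$ on $[\tau,t]$ satisfies $W(t,\tau)=K$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^n$ and $M\in{\rm SL}(2,\R)$, let $\iota_e(M)$ act as $M$ on the plane $\R e\times\R e$ and as the identity on its orthogonal complement. The set
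$$S:=\{\iota_e(e^Y):|e|=1,\ Y\in{\rm sl}(2,\R),\ \|Y\|\leq1\}$$
is compact, contains $\I$, and is stable under inversion. Diagonalizing $B$ shows that the group generated by $S$ contains
$$\begin{pmatrix}\I&B\\0&\I\end{pmatrix},\qquad\begin{pmatrix}\I&0\\B&\I\end{pmatrix}$$
for all symmetric $B$. It is classical that these matrices generate $\Sp(n,\R)$, so $\bigcup_mS^m=\Sp(n,\R)$. By Baire's theorem some $S^m$ has an interior point, and then $S^{2m}$ is a neighborhood of $\I$. The interiors of the increasing sets $S^m$ therefore cover the group. Fix $m$ such that $S^m$ contains the compact set $\bigcup_{\sigma}e^{\sigma\J}\CK$.

Choose $c>0$ with $cC_0\leq1$ and $c\sup\ve\leq\min(c_0,1)$, where $c_0$ and $C_0$ come from Lemma \ref{lem-period}. Put $\delta_j=c\,\ve(\tau+2\pi j)\leq1$. If $\|Y\|\leq1$ and $0\leq\vartheta\leq\delta_j$, then a translate of $\phi_{\vartheta Y}\,e\otimes e$ is admissible on the period $[\tau+2\pi(j-1),\tau+2\pi j]$. Its propagator over this period is $\iota_e(e^{\vartheta Y})$. Consequently, any element of $S$ can be produced on a block of consecutive periods with $\sum\delta_j\geq1$.

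Summing over the full periods contained in $[\tau,t]$, we have
$$\sum_j\delta_j\geq c\Big(\frac1{2\pi}\int_\tau^t\ve-\sup\ve\Big)\geq2m$$
if $L_0$ is large. So there is room for $m$ successive blocks. After them we set $\Phi=0$, which contributes a known factor $e^{\sigma\J}$. It remains to produce $e^{-\sigma\J}K\in S^m$ on the blocks.
\end{proof}

\subsection{Extremal perturbations}

In this subsection, $\ve$ is a step envelope on $[T,\infty[$ with values in a regular interval $I$. Its total variation is assumed to be small in terms of $I$ and $n$. We denote the singular values of a matrix by $\sigma_1\geq\sigma_2\geq\cdots$.

\begin{lemma}\label{lem-extr}
For each $\tau\geq T$ there is an admissible $\Phi$ on $[\tau,\infty[$ such that, uniformly in $t\geq\tau\geq T$,
$$\sigma_1(W(t,\tau))\simeq e^{\Theta(t)-\Theta(\tau)},\qquad\sigma_2(W(t,\tau))\lesssim1.$$
\end{lemma}

\begin{proof}
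Put $\rho=\Theta(t)-\Theta(\tau)$.

{\it Case 1: $n=1$ and $I\subset[0,\eta_1^*[$.} Start from any $z(\tau)\neq0$. On a step where $\ve=\eta$, use the feedback $\Phi=-\eta\,\sgn(m-\Lambda_1(\eta))$ with $m=p/q$. Then $\dot m=-(1+\Phi+m^2)\leq-c(1+m^2)$ for some $c>0$. The direction of $z$ thus turns monotonically and the switching times are isolated, so $\Phi$ is a well-defined piecewise constant function of time. By Lemma \ref{lem-norm}(i) and (iii), $|z(t)|\simeq e^\rho|z(\tau)|$. Together with Lemma \ref{lem-cl}, this gives $\sigma_1\simeq e^\rho$. Finally $\sigma_2=\sigma_1^{-1}\leq1$.

\smallskip

In the two remaining cases we shall have
\begin{equation}\label{prod}
W(t,\tau)=O(t)\,e^{h_k\CA_{\eta_k}}\cdots e^{h_0\CA_{\eta_0}},\qquad\CA_\eta=P_\eta\Delta_\eta P_\eta^{-1}.
\end{equation}
Here $O(t)$ is orthogonal, $\eta_i$ are the successive values of $\ve$ on $[\tau,t]$, and $h_i$ are their durations. The matrix $P_\eta\in{\rm GL}(2n,\C)$ is smooth in $\eta\in I$. The matrix $\Delta_\eta$ is diagonal, with first two entries $\pm\Lambda_n(\eta)$ and all others purely imaginary.

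{\it Case 2: $I\subset[\eta_n^*,\infty[$.} Take $\Phi=-\ve(t)\,e_1\otimes e_1$ and $O=\I$. In the plane $(q_1,p_1)$ the eigenvalues are $\pm\sqrt{\eta-1}$, with eigenvectors $(1,\pm\sqrt{\eta-1})$. The other coordinates are unperturbed. As $\eta_n^*>1$, (\ref{prod}) holds.

{\it Case 3: $n\geq2$ and $I\subset[0,2[$.} We perturb only the first two coordinates of $q$, and identify them with $\zeta\in\C$. Write $\eta=2\sin\alpha$ with $0\leq\alpha<\frac\pi2$, and put $\omega=\cos\alpha$. Let $\theta$ be continuous, with $\theta(\tau)=0$ and $\dot\theta=\omega$ on each step. The real-linear map $\Phi\zeta=-\eta e^{2\ri\theta}\bar\zeta$ is symmetric and has norm $\eta$. In the rotating variables $(\zeta,\dot\zeta)=e^{\ri\theta}(y,v)$, system (\ref{ode}) becomes
$$\dot y=v-\ri\omega y,\qquad\dot v=-y-\ri\omega v+\eta\bar y.$$
As a system on $\R^4$, it has characteristic polynomial
$$(\nu^2+1-\omega^2)^2+4\omega^2\nu^2-\eta^2=(\nu^2-\sin^2\alpha)(\nu^2+4-\sin^2\alpha).$$
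Substitution shows that the eigenvalues $\pm\sin\alpha=\pm\Lambda_n(\eta)$ have the eigenvectors
$$y_\pm=e^{\mp\ri(\frac\pi4-\frac\alpha2)},\qquad v_\pm=\ri e^{\mp\ri\alpha}y_\pm.$$
These are smooth in $\eta$ and independent over $\R$, including at $\eta=0$. The other two eigenvalues of this block are purely imaginary and simple, so their eigenvectors can also be chosen smoothly. This gives (\ref{prod}).

\smallskip

It remains to estimate (\ref{prod}). Up to factors that are bounded and have bounded inverses, $W(t,\tau)$ equals
$$Z=e^{h_k\Delta_{\eta_k}}(\I+E_k)\cdots(\I+E_1)e^{h_0\Delta_{\eta_0}},\qquad E_i=P_{\eta_i}^{-1}P_{\eta_{i-1}}-\I.$$
Since the variation of $\ve$ is small, $\sum\|E_i\|\leq\frac14$. Expanding the product, we find
$$\big\|Z-e^{\sum h_i\Delta_{\eta_i}}\big\|\leq(e^{\frac14}-1)e^\rho\leq\tfrac13e^\rho,$$
and so $\sigma_1(Z)\simeq e^\rho$. The second exterior power of $e^{h\Delta_\eta}$ has norm at most $e^{h\Lambda_n(\eta)}$. Hence $\sigma_1(Z)\sigma_2(Z)=\|\wedge^2Z\|\leq e^{\rho+\frac12}$, and $\sigma_2(Z)\lesssim1$.
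\end{proof}

For $r\in\R$, let $\D(r)\in\Sp(n,\R)$ multiply $q_1$ by $e^r$ and $p_1$ by $e^{-r}$, leaving the other coordinates fixed.

\begin{prop}\label{prop-reach}
There is $L>0$ with the following property. If $T\leq\tau<t$ and $|r|=\Theta(t)-\Theta(\tau)-L$, then some admissible $\Phi$ on $[\tau,t]$ satisfies $W(t,\tau)=\D(r)$.
\end{prop}

\begin{proof}
Choose $\tau<\tau'\leq t'<t$ with $\Theta(\tau')-\Theta(\tau)=\Theta(t)-\Theta(t')=L/2$. Then $\Theta(t')-\Theta(\tau')=|r|$. On $[\tau',t']$, use the perturbation of Lemma \ref{lem-extr}.

By the Cartan decomposition, $W(t',\tau')$ equals ${\rm diag}(\sigma_1,\dots,\sigma_n,\sigma_1^{-1},\dots,\sigma_n^{-1})$ up to orthogonal symplectic factors on both sides. Here $\sigma_1\simeq e^{|r|}$ and $1\leq\sigma_j\lesssim1$ for $2\leq j\leq n$. Since $\D(-r)=\J\D(r)\J^{-1}$, for either sign of $r$ we obtain
$$W(t',\tau')=K_1^{-1}\D(r)K_2^{-1},$$
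with $K_1,K_2$ in a compact set $\CK\subset\Sp(n,\R)$ that does not depend on $L$, $r$, $\tau$ or $t$. As $\Lambda_n(\ve)\lesssim\ve$, we can fix $L$ so large that Lemma \ref{lem-steer} applies to $\CK$ on $[\tau,\tau']$ and on $[t',t]$. We then arrange $W(\tau',\tau)=K_2$ and $W(t,t')=K_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The implication (c)$\Rightarrow$(a) is immediate. Assume (a). Then $\inf f>0$, because $\|u(t)\|_s\geq\|u(t_0)\|_{L^2}>0$. Theorem \ref{thm-bound}, applied in both time directions, gives (\ref{crit}). Thus (a)$\Rightarrow$(b).

Assume (b). Then $f\simeq1$ on bounded intervals. Choose $T$ as in Section \ref{sec-step}, with the variation of $\ve$ on $[T,\infty[$ small enough for Lemma \ref{lem-extr}, and put $\Phi=0$ on $[t_0,T]$. By (\ref{step}), we may replace $\ve$ by the step envelope $\ve^-$. By Proposition \ref{prop-corr}, we need a smooth admissible $\Phi$ with $\|W(t,T)\|^2\simeq f(t)$. If $\Theta$ is bounded, then $f\simeq1$ and $\Phi=0$ works. So suppose $\Theta\to\infty$.

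\smallskip

{\it Step 1: regularizing $f$.} Define
\begin{equation}\label{F}
F(t):=\inf_{\tau}\Big(\tfrac12\log f(\tau)+|\Theta(t)-\Theta(\tau)|\Big).
\end{equation}
By (\ref{crit}), $F=\frac12\log f+O(1)$. Moreover $|F(t)-F(\tau)|\leq|\Theta(t)-\Theta(\tau)|$. After multiplying $f$ by a constant, we have $F\geq0$.

\smallskip

{\it Step 2: choosing the nodes.} Let $L$ be given by Proposition \ref{prop-reach}. Put $\tau_0=T$, and let $\tau_{k+1}$ be the first time $t>\tau_k$, if there is one, at which
$$d_k(t):=\Theta(t)-\Theta(\tau_k)-|F(t)-F(\tau_k)|$$
equals $L$. Since $\Theta(\tau_{k+1})-\Theta(\tau_k)\geq L$, the sequence is finite or tends to infinity. By Proposition \ref{prop-reach}, we can choose $\Phi$ on $[\tau_k,\tau_{k+1}]$ with
$$W(\tau_{k+1},\tau_k)=\D\big(F(\tau_{k+1})-F(\tau_k)\big).$$
Set $H(t):=\log\|W(t,T)\D(F(T))\|$. Then $H(\tau_k)=F(\tau_k)$ exactly, at every node.

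\smallskip

{\it Step 3: between two nodes.} By Lemma \ref{lem-cl}, both $\Psi=H$ and $\Psi=F$ satisfy
$$|\Psi(t)-\Psi(\tau)|\leq C+|\Theta(t)-\Theta(\tau)|$$
with a fixed $C$. Let $t\in[\tau_k,\tau_{k+1}]$, and suppose that $F(\tau_{k+1})\geq F(\tau_k)$. Comparing $t$ with each endpoint and using $d_k(\tau_{k+1})=L$, we get
$$-L-C\leq\Psi(t)-F(\tau_k)-\big(\Theta(t)-\Theta(\tau_k)\big)\leq C.$$
Hence $|H(t)-F(t)|\leq L+2C$. If $F(\tau_{k+1})<F(\tau_k)$, the same argument applies to $-\Psi$.

Suppose there is a last node $\tau_k$. Then $d_k<L$ on $[\tau_k,\infty[$. As $F\geq0$ and $\Theta\to\infty$, this forces $F=\Theta+O(1)$ there. On this half-line we use the perturbation of Lemma \ref{lem-extr}, which gives $H=\Theta+O(1)$. In all cases $\|W(t,T)\|^2\simeq f(t)$.

\smallskip

{\it Step 4: smoothing.} Write $W=W(t,T)$. On each step $]T+k,T+k+1[$, cut off and mollify $\Phi$. This gives a smooth admissible $\widetilde\Phi$, vanishing near the ends of the steps, with
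$$\int_T^\infty\|W\|^2\,\|\Phi-\widetilde\Phi\|\,dt\leq1.$$
Let $\widetilde W$ be its propagator. Then $W^{-1}\widetilde W$ solves a linear system whose matrix has norm at most $\|W\|^2\|\Phi-\widetilde\Phi\|$. By Gronwall's inequality, $W^{-1}\widetilde W$ and its inverse are bounded. So $\|\widetilde W\|^2\simeq f$, and (c) follows. \qed

\section{Time-decaying perturbations}\label{sec-decay}

Both remaining theorems rest on the following one-dimensional construction.

\begin{prop}\label{prop-tri}
Let $A>0$ and $B$ be real $C^1$ functions on $[t_0,\infty[$ with
$$A'/A\to0,\qquad AB'-A'B\to0\qquad(t\to\infty).$$
Put $R:=A+A^{-1}+|B|$. There is $\phi\in C_0^\infty$ such that the propagator of $\ddot q+(1+\phi)q=0$ satisfies $\|W(t,t_0)\|\simeq R(t)$. Moreover, $V_{\phi,0}$ has rate $R^2$ and, for every $a\neq0$, $V_{\phi,a}$ has rate
$$\Big(R(t)+A(t)\int_{t_0}^tA(\sigma)^{-1}d\sigma\Big)^2.$$
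\end{prop}

\begin{proof}
Let $\tau_k=2\pi k$, $A_k=A(\tau_k)$ and $B_k=B(\tau_k)$. Define
$$W_k:=\begin{pmatrix}A_k&B_k\\0&A_k^{-1}\end{pmatrix},\qquad M_k:=W_{k+1}W_k^{-1}.$$
The matrix $M_k$ is upper triangular. Its diagonal entries are $(A_{k+1}/A_k)^{\pm1}$, and its remaining entry is
$$A_kB_{k+1}-A_{k+1}B_k=\int_{\tau_k}^{\tau_{k+1}}\frac{A_kA_{k+1}}{A^2}(AB'-A'B)\,dt.$$
By assumption, $M_k\to\I$. So for $k\geq k_0$ we can write $M_k=e^{Y_k}$, with $Y_k\in{\rm sl}(2,\R)$, $\|Y_k\|\leq c_0$ and $Y_k\to0$. Set $\phi=0$ before $\tau_{k_0}$, and $\phi(t)=\phi_{Y_k}(t-\tau_k)$ on $[\tau_k,\tau_{k+1}]$. By Lemma \ref{lem-period}, $\phi\in C_0^\infty$ and $W(\tau_k,\tau_{k_0})=W_kW_{k_0}^{-1}$.

Let $z_*=(q,\dot q)$ solve $\ddot q+(1+\phi)q=a\sin t$ with $z_*(\tau_{k_0})=0$. The same lemma gives $z_*(\tau_{k+1})=M_kz_*(\tau_k)-(\pi a,0)$. Therefore
$$z_*(\tau_k)=-\Big(\pi a\,A_k\sum_{k_0<j\leq k}A_j^{-1},\ 0\Big).$$
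On each period, $\|W\|$, $1+|z_*|$, $A$ and $R$ vary by a bounded factor. For $R$ this follows from $|(B/A)'|\lesssim A^{-2}$. Consequently
$$\|W(t,t_0)\|\simeq R,\qquad\|W(t,t_0)\|+|z_*(t)|\simeq R+A\int_{t_0}^tA^{-1},$$
and Proposition \ref{prop-corr} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-decay}}

Clearly (c)$\Rightarrow$(a). For (b)$\Rightarrow$(c), apply Proposition \ref{prop-tri} with $A=\sqrt g$ and $B=0$, so that $R^2\simeq f$. With $\Phi=\phi\,\I$, system (\ref{ode}) consists of $n$ copies of the one-dimensional system. By Proposition \ref{prop-corr}, $\frac12\phi|x|^2$ has rate $f$.

Assume (a). The suprema in $x$ of the quantities in (\ref{class}) form a countable family of functions of $t$ tending to $0$. Choose non-increasing majorants $\ve_0,\ve_1,\dots$ tending to $0$, with $\ve_0$ bounding the Hessian. Then
$$\ve:=\ve_0+\sum_{j\geq1}\frac{2^{-j}\ve_j}{1+\ve_j(t_0)}$$
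is an envelope that tends to $0$, and $V\in\CV(\ve)$. By Theorem \ref{thm-main}, $\inf f>0$ and (\ref{crit}) holds. Define $F$ by (\ref{F}) with $\Theta(t)=\int_{t_0}^t\Lambda_n(\ve)$, and put $g(t):=\exp\big(2\int_t^{t+1}F\big)$. Then $g\in C^1$, $g\simeq f$, and
$$\Big|\frac{g'(t)}{g(t)}\Big|=2|F(t+1)-F(t)|\leq2\int_t^{t+1}\Lambda_n(\ve)\to0.\qquad\qed$$

\subsection{Proof of Theorem \ref{thm-forced}}

Assertion (1) is Proposition \ref{prop-tri} with $A=\sqrt f$ and $B=0$.

For the necessity in (2), Proposition \ref{prop-corr} gives
$$f\simeq\|W\|^2\leq(\|W\|+|z_*|)^2\simeq t^2.$$

Conversely, let $f\in\CM$ with $f=O(t^2)$. After multiplying $f$ by a constant, $h:=\log f\geq1$. The function $h$ is concave and increases to infinity, so $0\leq(t-t_0)h'(t)\leq h(t)$. Take $A=h^{-2}$ and $B=\sqrt f$. Then $A'/A=-2h'/h\to0$, and
$$0\leq AB'-A'B=\frac{\sqrt f\,h'}{h^2}\Big(\frac12+\frac2h\Big)\leq\frac52\,\frac{\sqrt f}{(t-t_0)\,h}\to0.$$
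So Proposition \ref{prop-tri} applies. Since $h^2\lesssim e^{h/2}$, we have $R\simeq\sqrt f$. By concavity, $\frac{\sigma-t_0}{t-t_0}h(t)\leq h(\sigma)\leq h(t)$ for $t_0\leq\sigma\leq t$, whence
$$\frac{t-t_0}3\leq A(t)\int_{t_0}^tA^{-1}\leq t-t_0.$$
The rate of $V_{\phi,a}$ is therefore $(\sqrt f+t-t_0)^2\simeq t^2$. \qed

\appendix

\section{The one-dimensional exponent}\label{app}

\begin{lemma}\label{lem-app}
There is $\eta_1^*\in\,]1,2[$ with the following properties.
\begin{itemize}
\item[(i)] On $[0,\eta_1^*[$, the function $\Lambda_1$ is analytic, $G(\Lambda_1(\eta),\eta)=0$, and (\ref{expansion}) holds. For $0<\eta<\eta_1^*$, we have $\mu(\eta)<\Lambda_1(\eta)<2$.
\item[(ii)] For $\eta\geq\eta_1^*$, $\Lambda_1(\eta)=\sqrt{\eta-1}$, and $G(\Lambda_1(\eta),\eta)$ is a smooth non-positive function of $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda>\mu(\eta)$, and also for $(\lambda,\eta)$ near $(0,0)$, splitting (\ref{G}) at $m=\lambda$ gives
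$$G(\lambda,\eta)=\frac12\log\frac{1+\eta+\lambda^2}{1-\eta+\lambda^2}-\lambda\,\Pi(\lambda,\eta),$$
$$\Pi(\lambda,\eta):=\int_{-\infty}^\lambda\frac{dm}{1+\eta+m^2}+\int_\lambda^\infty\frac{dm}{1-\eta+m^2}.$$
Hence $G$ is analytic there, and $\partial_\lambda G=-\Pi<0$. For $0\leq\eta\leq2$,
$$G(2,\eta)\leq\tfrac12\log\tfrac73-\tfrac\pi{\sqrt3}<0.$$

Let $\gamma(\eta)$ be the limit of $G(\lambda,\eta)$ as $\lambda\downarrow\mu(\eta)$. Then $\gamma(\eta)=\frac12\log\frac{1+\eta}{1-\eta}>0$ for $0<\eta<1$, and $\gamma(1)=+\infty$. For $\eta>1$, the integrand in (\ref{G}) lies between $0$ and $1/(m+\mu)$ on $m>\lambda$. So the integral is also defined at $\lambda=\mu$ and is continuous there, and
$$\gamma(\eta)=G(\mu(\eta),\eta)=\frac12\log\frac\eta{2(\eta-1)}-k\Big(\frac\pi2+\arctan k\Big),\qquad k=\sqrt{\frac{\eta-1}{\eta+1}}.$$
On $]1,\infty[$ this function decreases strictly from $+\infty$, and $\gamma(2)<0$. Let $\eta_1^*$ be its unique zero. Assertion (ii) follows.

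For $0<\eta<\eta_1^*$, the function $G(\cdot,\eta)$ has exactly one zero in $]\mu(\eta),2[$, and this zero is $\Lambda_1(\eta)$. Also $\Lambda_1(0)=0$, since $G(\lambda,0)=-\pi\lambda$. Near the origin,
$$G(\lambda,\eta)=\eta-\pi\lambda+\frac{\eta^3}3-\frac{3\pi}8\eta^2\lambda+\eta\lambda^2+O\big((|\eta|+|\lambda|)^5\big).$$
The implicit function theorem now gives the analyticity of $\Lambda_1$ on $[0,\eta_1^*[$ and the expansion (\ref{expansion}).
\end{proof}

\end{document}
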